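\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\newcommand{\pf}{\noindent\underline{\bf Proof:} }
\newcommand{\rmk}{\noindent\underline{\bf Remark:} }
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Hodge Spectra and Singularities of Locally Symmetric Orbifolds with Even Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study closed orbifolds modelled on nonnegatively curved symmetric spaces with even
root multiplicities. From the heat invariants on forms we extract a number, and we prove,
under a hypothesis on the isotropy, that it is a positively weighted mean of the
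codimensions of the components of the inertia orbifold. The Hodge spectra therefore
distinguish singular orbifolds from manifolds in this class. No bound on the codimension
of the singular set is assumed, and no relation between the two local geometries.\\

{\bf Key words:} orbifolds, Hodge Laplacian, heat invariants, symmetric spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

When a finite group of isometries acts with fixed points, each fixed locus contributes to
the heat expansion of the quotient. If its codimension is even, the contribution is added
to curvature integrals of the same order, and nothing obviously tells them apart. One may
hope to do better by using forms of all degrees at once. This is the question studied by
Gittins, Gordon, Khalile, Membrillo Solis, Sandoval and Stanhope \cite{g1}: do the Hodge
spectra distinguish singular orbifolds from manifolds? We examine it here for the
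symmetric spaces whose root multiplicities are even.\\

The known positive answers are of two kinds. Some restrict the singular set. Fixed loci
of odd codimension are detected by the spectrum on functions \cite{dggw}, and singular
sets of codimension at most $3$ by the spectra on functions and $1$-forms \cite{g1}. The
others assume a link between the two spaces. It may be a common homogeneous cover
\cite{gr}, or isospectral finite covers \cite{s}. For locally symmetric spaces attached
to noncompact simple groups it may be length commensurability, assuming Schanuel's
conjecture \cite{lm}. On the other hand, one degree $p\geq 1$ is not enough in general,
even for flat spaces \cite{gr,g2}.

To do without such assumptions we need an identity satisfied by the heat invariants of
all the manifolds considered, whatever their local geometry. For even multiplicities the
heat expansion is a finite sum of terms $t^{a}e^{bt}$, a fact which is classical for
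functions on manifolds (see \cite{gm}). We can therefore replace each $e^{bt}$ by
$e^{bst}$ and leave the powers of $t$ unchanged. The identity concerns the derivative at
$s=1$ of a suitable supertrace.\\

Three sections and an appendix follow. Section 2 collects what we use about heat traces
and symmetric spaces. In Section 3 we attach to each component $S$ of the inertia
orbifold a polynomial $\sigma_S(s)$, its symbol, and we prove
$$\sigma_S(1)>0,\qquad \frac{\sigma_S'(1)}{\sigma_S(1)}=\frac{\dim S-\operatorname{rank}S}{6}.$$
The first property is of Gauss--Bonnet type, like the relation between heat invariants on
forms and volumes of tubes \cite{d1}. The second has the shape of the identity of
Libgober and Wood for the $\chi_y$-genus \cite{lw}.

In Section 4 we deduce the main result. Let $O$ be a closed connected orbifold which is
locally a product of a Euclidean space and of spaces from the list
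$$\text{compact simple groups},\qquad S^{2m+1},\qquad SU(2m)/Sp(m),\qquad E_6/F_4,$$
with arbitrary scales. Suppose that its isotropy satisfies Hypothesis \ref{hyp}, as
happens for biquotients of Lie groups by finite groups, and whenever the isotropy orders
are prime to $6$. Let $M$ be a closed connected manifold which is locally such a product,
noncompact duals being allowed as well. \emph{If $O$ and $M$ have the same heat
invariants on $p$-forms for all $p$, then $O$ has no singular point.} We also prove a
version for disconnected spaces.

This does not decide the question for arbitrary metrics. Our argument also leaves out
odd multiplicities, negatively curved factors of $O$, and isotropy violating
Hypothesis \ref{hyp}.

The appendix contains the Gaussian integral which produces the factor $1/6$.

\section{Conventions and Notation}

Orbifolds are Riemannian, closed and effective. Except in \S\ref{unions} they are connected.
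The sign $\sim$ denotes an asymptotic expansion as $t\to0^+$.

\subsection{Heat Traces}

For an orbifold $O$, and for an isometry $g$ of a closed manifold $X$, we put
$$Z(O)=\sum_p y^p\operatorname{Tr}e^{-t\Delta_p},\qquad
Z(X,g)=\sum_p y^p\operatorname{Tr}\big(g^*e^{-t\Delta_p}\big),$$
where $\Delta_p$ is the Hodge Laplacian on $p$-forms. The \emph{heat invariants} of $O$
are the coefficients of the expansion of $Z(O)$. Its leading term gives $\dim O$.

The inertia orbifold \cite{k} consists of the pairs $(x,(g))$, where $(g)$ is a conjugacy
class in the isotropy group of $x\in O$. We call its connected components \emph{sectors}.
One of them is $O$. The others are called \emph{twisted}. They have positive codimension,
and they exist if and only if $O$ is singular.

We use the following result \cite{d2,dp,g1}. Let $x$ be a fixed point of an isometry $g$,
whose fixed set has dimension $d$ at $x$. There is a formal series
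$k_{g,x}\in t^{-d/2}\mathbf R[y][[t]]$, depending only on the germs at $x$ of the metric
and of $g$, and multiplicative under Riemannian products, such that
$$Z(X,g)\sim\int_{X^g}k_{g,x}\,dx,\qquad Z(O)\sim\sum_S\int_Sk_{g,x}\,dx .$$
For an orthogonal map $g$ of a Euclidean space, with $N$ the orthogonal complement of
its fixed space,
\begin{equation}\label{flat}
k_{g,x}=(4\pi t)^{-d/2}(1+y)^d\,\frac{\det(1+yg\,|\,N)}{\det(1-g\,|\,N)} .
\end{equation}

In a locally symmetric space, the transvections along fixed geodesics commute with $g$.
So $k_{g,x}$ has a constant value $k_S$ on each sector, and
\begin{equation}\label{sum}
Z(O)\sim\sum_S\vol(S)\,k_S .
\end{equation}
Each sector is locally symmetric, and we write $r_S$ for its rank, the dimension of its
maximal flats. As $S$ is totally geodesic, $r_S\leq r_O$.

\subsection{Symmetric Spaces}\label{symm}

The reference for this paragraph is \cite{h}. A \emph{basic space} is a simply connected
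irreducible compact symmetric space with even multiplicities. It is one of the quotients
$X=G/K$ below, where $H$ is simple and $G$ is simply connected:
$$(H\times H)/H,\quad Spin(2m+2)/Spin(2m+1),\quad SU(2m)/Sp(m),\quad E_6/F_4 .$$
Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and give $\mathfrak g$ the multiple of the
Killing form which induces the metric of $X$. Let $T=\exp\mathfrak t$ be a maximal torus
of $K$, and let $\mathfrak a$ be its fixed space in $\mathfrak p$. Then $r=\dim\mathfrak a$
is the rank of $X$, and $\mathfrak h=\mathfrak a\oplus\mathfrak t$ is a Cartan subalgebra
of $\mathfrak g$. We identify $\mathfrak h$ with its dual, and we order the roots by a
generic vector of $\mathfrak t$. Let $P$ be the weight lattice of $G$, $\rho$ the half sum
of its positive roots, and $W_K\subset W$ the Weyl groups of $K$ and $G$. We need three facts.

\begin{enumerate}
\item[(a)] The positive roots of $K$ form a disjoint union $\Phi_0\sqcup\Phi_1$, and each
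set $\pm\Phi_i$ is stable under $W_K$. In the first case $\Phi_0$ is empty, and in the
others it is the set of long roots. The nonzero weights of $\mathfrak p$ are the elements
of $\pm\Phi_1$, each occurring once. The positive roots of $G$ restrict on $\mathfrak t$
to each element of $\Phi_0$ once and to each element of $\Phi_1$ twice.

\item[(b)] Two elements of $K$ which are conjugate in $G$ are conjugate in $K$. Indeed the
fundamental characters of $K$ extend to virtual characters of $G$. This is clear for $H$.
For the classical cases one uses exterior powers and a half-spin representation. For $F_4$
one uses $27=26+1$, $78=52+26$, $\Lambda^2 26=273+52$ and $\Lambda^2 52=1274+52$.
It follows that for $g\in K$ the fixed set $X^g$ is an orbit of the centralizer of $g$ in
$G$. Since $G$ is simply connected, this centralizer is connected, and so is $X^g$.

\item[(c)] The Hodge Laplacian of $X$ is the Casimir operator of $G$ (Kuga's lemma, see
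\cite{it}). On the representation of highest weight $\mu-\rho$ it acts by
$|\mu|^2-|\rho|^2$.
\end{enumerate}

Let $O$ be locally isometric to $\mathbf R^a\times X_1\times\dots\times X_l$, with the $X_i$
basic. The tangent space of a chart splits as $V_0\oplus V_1\oplus\dots\oplus V_l$. An
element of an isotropy group preserves $V_0$ and permutes the other $V_i$.

\begin{hyp}\label{hyp}
The orbifold $O$ is locally isometric to such a product. If an element of an isotropy
group preserves $V_i$, with $i\geq1$, then it acts on $V_i$ through the connected
holonomy group of $X_i=G_i/K_i$, that is, through an element of $K_i$.
\end{hyp}

Nothing is required on $V_0$. The isotropy group of a basic space has a number of
components dividing $2\,|\operatorname{Out}(\mathfrak k)|$, and hence dividing $12$. So the
second sentence of the hypothesis is automatic when the isotropy orders are prime to $6$.

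\section{Symbols of Heat Traces}

\subsection{Exponential Polynomials}

Let $\mathcal E$ be the ring of finite sums $F=\sum_{b\in\mathbf R}p_b\,e^{bt}$, with
$p_b\in\mathbf C[y,t^{\pm1/2}]$. The expansion of $F$ at $t=0$ converges, and the
functions $e^{bt}$ are linearly independent over $\mathbf C[y,t^{\pm1/2}]$. Hence the
expansion determines the $p_b$. We regard $\mathcal E$ as a ring of formal series, and
for $s\in\mathbf R$ we put
$$F^{s}=\sum_b p_b\,e^{bst}.$$

\begin{df}
An element $F\in\mathcal E$ has \emph{symbol} $\sigma\in\mathbf C[s]$ \emph{in order} $r$
if it is divisible by $(1+y)^r$ and if, for every $s$,
$$\lim_{t\to0^+}\ t^{r/2}\Big[(1+y)^{-r}F^{s}\Big]_{y=-1}=\sigma(s).$$
\end{df}

Symbols in a given order are additive. For a product, the orders add and the symbols
multiply. An element divisible by $(1+y)^{r+1}$ has symbol $0$ in order $r$.

\subsection{The Case of a Basic Space}

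Fix a basic space $X=G/K$ and $g=\exp z_0$ with $z_0\in\mathfrak t$. Every element of $K$
is conjugate to one of this form. Let $\Psi_j$ be the set of $\alpha\in\Phi_j$ such that
$\alpha(z_0)\in2\pi\mathbf Z$. By (a), $X^g$ has rank $r$ and
\begin{equation}\label{dim}
\dim X^g=r+2\,|\Psi_1| .
\end{equation}
We define two functions of $z\in\mathfrak t$:
$$Q(z)=\prod_{\alpha\in\Psi_0}\alpha(z)\prod_{\beta\in\Psi_1}\beta(z)^2,$$
$$c(y,z)=\prod_{\alpha\in\Phi_0}\sin\frac{\alpha(z)}2
\prod_{\beta\in\Phi_1}\big(1+y^2+2y\cos\beta(z)\big)
=\sum_\nu c_\nu(y)\,e^{i\langle\nu,z\rangle}.$$
The last sum is finite. From now on $\Delta=\sum\partial_j^2$ is the Euclidean Laplacian
of $\mathfrak t$, and its exponentials act on polynomials by their finite Taylor series.

\begin{prop}\label{formula}
There is a constant $C\neq0$ such that
$$Z(X,g)\sim C\,(1+y)^r\Big(\frac\pi t\Big)^{r/2}\sum_\nu c_\nu(y)\,
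e^{i\langle\nu,z_0\rangle}\,\big(e^{-\Delta/4t}Q\big)(\nu)\;e^{t(|\rho|^2-|\nu|^2)} .$$
If $g$ has finite order and the metric of $\mathfrak g$ is a rational multiple of the
Killing form, this series is $\pi^{r/2}$ times a series with algebraic coefficients.
\end{prop}

\pf For $\mu\in P$ let $A_\mu(z)=\sum_{w\in W}\sgn(w)e^{i\langle w\mu,z\rangle}$ and
$\chi_\mu=A_\mu/A_\rho$. Thus $\chi_{w\mu}=\sgn(w)\chi_\mu$, and for $\mu$ strictly
dominant $\chi_\mu$ is the character of highest weight $\mu-\rho$. By (c) and Frobenius
reciprocity,
\begin{equation}\label{frob}
Z(X,g)=\sum_{\mu}\chi_\mu(g)\,e^{t(|\rho|^2-|\mu|^2)}
\int_K\overline{\chi_\mu(k)}\,\det(1+yk\,|\,\mathfrak p)\,dk,
\end{equation}
the sum being over the strictly dominant weights.

Put $D_j=\prod_{\alpha\in\Phi_j}\sin(\alpha/2)$. By (a), and up to nonzero algebraic
constants, the restriction of $A_\rho$ to $\mathfrak t$ is $D_0D_1^2$, and the density in
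Weyl's integration formula for $K$ is $D_0^2D_1^2$. Their quotient is $D_0$, and
$$D_0(z)\det(1+y\exp z\,|\,\mathfrak p)=(1+y)^r\,c(y,z).$$
We also see that $c$ is a function on $T$, and that $c(y,vz)=\sgn(v)\,c(y,z)$ for
$v\in W_K$, the sign being taken in $W$. So the integral in (\ref{frob}) equals
$$C_1(1+y)^r\sum_{w\in W}\sgn(w)\,c_{(w\mu)|\mathfrak t}(y),$$
with $C_1\neq0$. Unfolding the sum over $W$ gives
\begin{equation}\label{unfold}
Z(X,g)=C_1(1+y)^r\sum_{\mu\in P}\chi_\mu(g)\,c_{\mu|\mathfrak t}(y)\,e^{t(|\rho|^2-|\mu|^2)} .
\end{equation}

Let $\Pi$ be the product of the positive roots of $G$ which take a value in
$2\pi\mathbf Z$ at $z_0$. It is the product of the positive roots of a root system, so it
is a harmonic polynomial on $\mathfrak h$. By (a), its restriction to $\mathfrak t$ is $Q$.
The leading Taylor term of $A_\rho$ at $z_0$ is a nonzero multiple of $\Pi$. Applying
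$\Pi(\partial)$ at $z_0$ to $\chi_\mu A_\rho=A_\mu$, we get
$$\chi_\mu(g)=C_2\sum_{w\in W}\sgn(w)\,\Pi(w\mu)\,e^{i\langle w\mu,z_0\rangle},\qquad C_2\neq0 .$$
The sum in (\ref{unfold}) is therefore $C_2\,e^{t|\rho|^2}\sum_wI_w$, where
$$I_w=\sgn(w)\sum_{\mu\in P}\Pi(w\mu)\,e^{i\langle w\mu,z_0\rangle}\,
c_{\mu|\mathfrak t}(y)\,e^{-t|\mu|^2}.$$

The weights $\mu$ with a given restriction $\nu$ to $\mathfrak t$ form a coset of
$P_0=P\cap\mathfrak a$. This is the annihilator of $T$, and it is a lattice in
$\mathfrak a$. By Poisson summation, $I_w=O(t^\infty)$ unless $P_0$ is trivial on
$\exp(w^{-1}z_0)$, that is, unless $\exp(w^{-1}z_0)\in T$. In that case, by (b), this
element is conjugate to $g$ under $W_K$. Hence $w=uv$, where $v\in W_K$ and $u\in W$
fixes $g$. As the centralizer of $g$ is connected, $u$ is a product of reflections in
the factors of $\Pi$, and $\Pi\circ u=\sgn(u)\Pi$. The change of variable
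$\mu\mapsto v^{-1}\mu$ and the relation $c_{v^{-1}\nu}=\sgn(v)c_\nu$ then give $I_w=I_1$.
So $\sum_wI_w$ is a positive integer multiple of $I_1$, up to $O(t^\infty)$.

For $I_1$, Poisson summation gives
$$I_1\sim\frac1{\vol(\mathfrak a/P_0)}\sum_\nu c_\nu(y)\,e^{i\langle\nu,z_0\rangle}
e^{-t|\nu|^2}\int_{\mathfrak a}\Pi(\lambda+\nu)\,e^{-t|\lambda|^2}d\lambda .$$
The integral equals $(\pi/t)^{r/2}\,(e^{\Delta_{\mathfrak a}/4t}\Pi)(\nu)$, where
$\Delta_{\mathfrak a}$ is the Laplacian of $\mathfrak a$. Since $\Pi$ is harmonic,
$\Delta_{\mathfrak a}^k\Pi=(-\Delta)^k\Pi$ for all $k$, and the formula follows.

Under the assumptions of the last sentence of the proposition, weights and their
projections to $\mathfrak t$ have rational inner products, and the
$e^{i\langle\nu,z_0\rangle}$ are roots of unity. So $C_1$, $C_2$,
$\vol(\mathfrak a/P_0)$ and all the remaining coefficients are algebraic. $\Box$\\

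On real polynomials on $\mathfrak t$ we use the inner product
$[p,q]=(p(\partial)q)(0)$, with norm $\|\cdot\|$. Multiplication by $|z|^2$ is adjoint to
$\Delta$. We put
$$\tau_Q(s)=\sum_{k\geq0}\frac{\|\Delta^kQ\|^2}{4^k\,(k!)^2}\;s^k .$$

\begin{prop}\label{symbol}
The expansion of $Z(X,g)$ has a symbol in order $r$, and this symbol is a positive multiple
of $\tau_Q$.
\end{prop}

\pf Let $N=\deg Q$. For a polynomial $p$ put
$$L(p)=\sum_\nu c_\nu(-1)\,e^{i\langle\nu,z_0\rangle}p(\nu)=\big(p(-i\partial_z)c\big)(-1,z_0).$$
At $y=-1$ the factors of $c$ indexed by $\Phi_1$ become $4\sin^2(\beta/2)$. Hence
$$c(-1,z_0+z)=a\,Q(z)+O(|z|^{N+1}),\qquad a\neq0 .$$
So $L(p)=0$ if $\deg p<N$, and $L(p)=(-i)^Na\,[p,Q]$ if $p$ is homogeneous of degree $N$.

By Proposition \ref{formula}, the function whose limit we want is
$$C\pi^{r/2}e^{st|\rho|^2}\sum_{j,k\geq0}\frac{(-st)^j}{j!}\,\frac{(-4t)^{-k}}{k!}\;
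L\big(|z|^{2j}\Delta^kQ\big).$$
Only finitely many $k$ occur, and the series in $j$ converges for all $t$. The polynomial
$|z|^{2j}\Delta^kQ$ is homogeneous of degree $N+2(j-k)$. The terms with $j<k$ therefore
vanish, and the function is entire in $t$. Its value at $0$ comes from the terms $j=k$.
Since $[\,|z|^{2k}\Delta^kQ,Q]=\|\Delta^kQ\|^2$, this value is $C_3\,\tau_Q(s)$, with
$C_3\neq0$ independent of $s$.

It remains to see that $C_3>0$. Let $h_t$ be the heat kernel of $G$. For $k\in K$ conjugate
to $\exp z$, put $J(k)=\prod_{\beta\in\Phi_1}(2-2\cos\beta(z))$. Formula (\ref{frob}) gives
$$\Big[(1+y)^{-r}Z(X,g)\Big]_{y=-1}=\int_K\int_Gh_t(xgx^{-1}k^{-1})\,J(k)\,dx\,dk\ \geq0 .$$
Multiplying by $t^{r/2}$ and letting $t\to0$, we find $C_3\tau_Q(1)\geq0$. As
$\tau_Q(1)>0$, this concludes the proof. $\Box$

\subsection{The Symbol of a Sector}

\begin{thm}\label{sector}
Let $S$ be a sector of an orbifold satisfying Hypothesis \ref{hyp}. Then $k_S$ belongs to
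$\mathcal E$ and has a symbol $\sigma_S$ in order $r_S$. Moreover
$$\sigma_S(1)>0,\qquad 6\,\sigma_S'(1)=(\dim S-r_S)\,\sigma_S(1).$$
\end{thm}

\pf Dimension, rank and the logarithmic derivative of the symbol are additive under
products. The isotropy element $g$ defining $S$ is a product of isometries of the three
kinds below, so it is enough to treat each of them.

If $g$ is an orthogonal map of a Euclidean space, then $\dim S=r_S=d$, and by (\ref{flat})
the symbol is the constant $(4\pi)^{-d/2}$.

If $g\in K$ acts on a basic space $X$, then $X^g$ is connected by (b). So $k_S$ is the
expansion of $Z(X,g)/\vol(X^g)$, and its symbol is a positive multiple of $\tau_Q$ by
Proposition \ref{symbol}. The set $\Psi_0\sqcup\Psi_1$ consists of the positive roots of the
centralizer of $g$ in $K$, and each $\pm\Psi_j$ is stable under the reflections in these
roots. Lemma \ref{gauss} gives $\tau_Q'(1)/\tau_Q(1)=|\Psi_1|/3$, which is
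$(\dim X^g-r)/6$ by (\ref{dim}).

Finally, suppose that $g$ permutes cyclically $e$ copies of a basic space $X$. Then $g^e$
acts on the first copy by an element $h$, which lies in $K$ by hypothesis. The fixed set
of $g$ is homothetic to $X^h$. The trace of a cyclic permutation on a graded tensor power
gives
$$Z(X\times\dots\times X,g)(y,t)=Z(X,h)\big(-(-y)^e,\,et\big).$$
This substitution preserves $\mathcal E$ and commutes with $F\mapsto F^s$. The quotient
$(1-(-y)^e)/(1+y)$ takes the value $e$ at $y=-1$. So the substitution multiplies the
symbol by a positive constant, and we are back in the second case. $\Box$

\section{The Detection Theorem}

\subsection{The Mean Codimension}

\begin{df}\label{mean}
Let $O$ be an orbifold of dimension $n$ such that the expansion of $Z(O)$ belongs to
$\mathcal E$. Let $r$ be the order of vanishing of this expansion at $y=-1$. Suppose that it
has a symbol $\sigma$ in order $r$, with $\sigma(1)\neq0$. The \emph{mean codimension} of
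$O$ is
$$\delta(O)=n-r-6\,\frac{\sigma'(1)}{\sigma(1)} .$$
\end{df}

The existence of $\delta(O)$ and its value depend only on the heat invariants.

\begin{thm}\label{main}
\begin{enumerate}
\item Let $O$ satisfy Hypothesis \ref{hyp}, and put $w_S=\vol(S)\sigma_S(1)>0$. Then
$$\delta(O)=\frac{\sum_Sw_S\codim S}{\sum_Sw_S},$$
the sums being over the sectors of minimal rank. In particular $\delta(O)>0$ if and only if
$O$ is singular.
\item Let $M$ be a closed connected manifold which is locally a product of a Euclidean
space, of basic spaces and of noncompact duals of basic spaces. Then $\delta(M)=0$.
\item If such an $O$ and such an $M$ have the same heat invariants, and in particular if they
are isospectral on $p$-forms for all $p$, then $O$ is a manifold.
\end{enumerate}
\end{thm}

\pf (1) Let $r$ be the least of the $r_S$. By (\ref{sum}) and Theorem \ref{sector}, the
expansion of $Z(O)$ lies in $\mathcal E$, is divisible by $(1+y)^r$, and has symbol
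$$\sigma=\sum_{r_S=r}\vol(S)\,\sigma_S$$
in order $r$. As $\sigma(1)=\sum w_S>0$, the order of vanishing is exactly $r$. By
Theorem \ref{sector} again,
$$(n-r)\,\sigma(1)-6\,\sigma'(1)=\sum_{r_S=r}w_S\,(n-\dim S),$$
which is the formula. If $O$ is singular it has twisted sectors. Their ranks are at most
$r_O$, so one of them has minimal rank, and $\delta(O)>0$. If $O$ is a manifold, its only
sector has codimension $0$.

(2) Let $X$ be a basic space of rank $r$ and dimension $r+2m$. By Proposition \ref{formula},
its local series for $g=1$ is $t^{-r/2}(1+y)^rF(y,t)$, where $F\in\mathcal E$ contains only
integer powers of $t$. The $j$-th local heat coefficient of a symmetric space is a universal
homogeneous polynomial of degree $j$ in the curvature tensor, and duality changes the sign
of this tensor. So the local series of the dual of $X$ is
$$(-1)^m\,t^{-r/2}(1+y)^rF(y,-t).$$
We saw in the proof of Proposition \ref{symbol} that $F^s(-1,t)$ is entire in $t$. The symbol
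of the dual is therefore $(-1)^m$ times that of $X$.

The expansion of $Z(M)$ is $\vol(M)$ times the product of the local series of the factors.
Its symbol $\sigma$ in order $r_M$ thus satisfies $\sigma(1)\neq0$ and
$6\sigma'(1)/\sigma(1)=\dim M-r_M$. Hence $\delta(M)=0$.

(3) This follows from (1) and (2). $\Box$

\subsection{Disconnected Spaces}\label{unions}

For a disconnected orbifold, the sectors of minimal rank may all be untwisted, and the
preceding argument fails. But if the spectra themselves are known, the different ranks can
be separated.

\begin{thm}
Let $O$ and $O'$ be finite disjoint unions of $n$-dimensional orbifolds $\Gamma\backslash Y$
satisfying Hypothesis \ref{hyp}. Here $Y$ is a product of a flat torus and of basic spaces,
$\Gamma$ is a finite group of isometries, and both may vary with the component. If $O$ and
$O'$ are isospectral on $p$-forms for all $p$, then $O$ is singular if and only if $O'$ is.
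\end{thm}

\pf We first make the metrics rational. The forms on $Y$ split into finite-dimensional
spaces, indexed by a character $\xi$ of the torus and a representation $\mu_i$ of each $G_i$.
These spaces do not depend on the flat metric or on the scales of the factors. The
Laplacian acts on them by
$$q(\xi)+\sum_i\kappa_i\,\omega_i(\mu_i).$$
Here $q$ is a positive definite quadratic form on the character lattice, $\kappa_i>0$ is
the scale parameter of the $i$-th factor, and $\omega_i(\mu_i)\in\mathbf Q$ is the Casimir
eigenvalue for the Killing form. The invariance of the metric under $\Gamma$ is expressed
by homogeneous linear equations with rational coefficients in $(q,\kappa)$.

Let $V\subset\mathbf R$ be the $\mathbf Q$-span of the $\kappa_i$ and of the coefficients of
$q$, for all the components of $O$ and $O'$. Choose a $\mathbf Q$-linear map
$\varphi:V\to\mathbf Q$ so close to the inclusion that the forms $\varphi(q)$ are positive
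definite and the $\varphi(\kappa_i)$ are positive. These parameters define new invariant
metrics, and the new spectra are the images of the old ones under $\varphi$. So
isospectrality is preserved, as are the singular sets and Hypothesis \ref{hyp}. We may thus
assume that all the parameters are rational.

Now $Z(\Gamma\backslash Y)=|\Gamma|^{-1}\sum_gZ(Y,g)$, and the elements without fixed points
contribute $O(t^\infty)$. If $g$ has a fixed point, all the components of $Y^g$ have the same
rank $r$. We claim that the expansion of $Z(Y,g)$ is $\pi^{r/2}$ times a series with algebraic
coefficients. For the curved factors this follows from Proposition \ref{formula} and from
the formula for cyclic permutations. On the torus, with the origin at a fixed point, the
trace is
$$\det(1+yg)\sum_{g\xi=\xi}e^{-tq(\xi)},$$
and the claim follows by Poisson summation.

Since $\pi$ is transcendental, the series $\sum_{r_S=r}\vol(S)k_S$ is the same for $O$ and
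for $O'$, for each $r$ separately. Let $\sigma$ be its symbol in order $r$. By
Theorem \ref{sector},
$$(n-r)\,\sigma(1)-6\,\sigma'(1)=\sum_{r_S=r}w_S\codim S .$$
This number is positive exactly when there is a twisted sector of rank $r$. $\Box$

\subsection{Examples}

\begin{cor}
Let $H$ be a compact connected Lie group with a bi-invariant metric, and let $\Gamma$ be a
finite group of isometries of the form $x\mapsto axb^{-1}$. If $\Gamma$ does not act freely,
then $\Gamma\backslash H$ is not Hodge isospectral to any manifold as in
Theorem \ref{main} (2).
\end{cor}

\pf At a fixed point, such an isometry acts on the tangent space, identified with the Lie
algebra by left translation, as $\operatorname{Ad}(b)$. So Hypothesis \ref{hyp} holds. $\Box$\\

The simplest case can be written out. Let $O_k$ be the quotient of the unit sphere $S^3$ by a
rotation of order $k$ about a great circle, and let $\theta_j=2\pi j/k$. Then
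$$Z(O_k)\sim\frac{1+y}{k}\sqrt{\frac\pi t}\,\Bigg(\frac{(1+y^2)e^t+2y}{4t}-y+
\sum_{j=1}^{k-1}\frac{(1+y^2)e^t+2y\cos\theta_j}{2-2\cos\theta_j}\Bigg).$$
The symbol in order $1$ is proportional to $s+2k$, and $\delta(O_k)=4(k-1)/(2k+1)$.\\

\rmk Theorem \ref{main} (3) is false if one keeps only the heat invariants on functions. Up to
a constant and a power of $t$, the expansions on functions of $O_2$, $S^3$ and $S^5$ are
$e^t(1+t)$, $e^t$ and $e^{4t}(1-2t/3)$. Let $M$ be the product of a closed hyperbolic
$5$-manifold of curvature $-3/2$, a $3$-sphere of curvature $7$ and a circle. Its expansion
is proportional to $t^{-9/2}e^t(1+t)$, and so is that of the product of $O_2$ with a flat
$6$-torus. For a suitable length of the circle the two expansions coincide.

\section{Appendix}

We prove here the identity used in Theorem \ref{sector}. Let $\mathbf E$ denote the
expectation for the standard Gaussian measure on a Euclidean space $\mathfrak t$.

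\begin{lem}\label{gauss}
Let $\Psi_0\sqcup\Psi_1$ be the positive roots of a root system in $\mathfrak t$, each set
$\pm\Psi_j$ being stable under its Weyl group. Put $P_j=\prod_{\alpha\in\Psi_j}\alpha$ and
$Q=P_0P_1^2$. Then
$$3\,\tau_Q'(1)=|\Psi_1|\,\tau_Q(1).$$
\end{lem}

\pf Orthogonality of the Hermite polynomials gives
$\mathbf E(pq)=[e^{\Delta/2}p,\,e^{\Delta/2}q]$ for all polynomials $p,q$. Put
$Q_k=\Delta^kQ/(2^kk!)$. These polynomials are homogeneous of distinct degrees, so they are
orthogonal, and $\tau_Q(s)=\sum_k\|Q_k\|^2s^k$. We have $e^{\Delta/2}Q=\sum_kQ_k$ and
$e^{\Delta/2}\Delta Q=\sum_k2kQ_k$. Therefore
$$\tau_Q(1)=\mathbf E(Q^2),\qquad 2\,\tau_Q'(1)=\mathbf E(Q\,\Delta Q).$$

The product of the positive roots of a root system is harmonic, because its Laplacian is an
alternating polynomial of lower degree. This applies to $P_0$, $P_1$ and $P_0P_1$. It follows
that $\nabla P_0\cdot\nabla P_1=0$, and then that $\Delta Q=2P_0|\nabla P_1|^2$. So
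$$\tau_Q'(1)=\mathbf E\big(P_0^2P_1^2\,|\nabla P_1|^2\big).$$

Consider the vector field $U=P_0^2P_1^3\,\nabla P_1$. Euler's relation and the preceding
identities give
$$z\cdot U=|\Psi_1|\,Q^2,\qquad\operatorname{div}U=3\,P_0^2P_1^2\,|\nabla P_1|^2 .$$
Gaussian integration by parts says that $\mathbf E(z\cdot U)=\mathbf E(\operatorname{div}U)$,
which is the assertion. $\Box$

\end{document}
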